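\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proofclaim}[1]{\begin{proof}[Proof of Claim #1]}{\end{proof}}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\SP}{\Sigma^P_2}
\newcommand{\hcw}{\operatorname{hcw}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Minors}{\mathrm{Min}}
\newcommand{\Refs}{\mathrm{Ref}}
\newcommand{\nbd}{\mathit{not}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}

\title{On the complexity of programs with head cycles:\\ a structural dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

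\begin{abstract}
Fassetti and Palopoli asked for polynomial-time recognizable classes of disjunctive programs that extend the head-cycle-free ones and remain as easy. This paper determines how far structural restrictions on positive dependencies can go. We introduce \emph{head-cycle width}, which is zero exactly for head-cycle-free programs. Programs of bounded width can be recognized, and translated into non-disjunctive programs, in polynomial time. Every class of unbounded width becomes $\SP$-complete once atoms may be copied a bounded number of times and merged. Under the Exponential Time Hypothesis, the width also gives the optimal exponent of stable model checking over each single dependency structure, up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Deciding whether a disjunctive logic program has a stable model is $\SP$-complete \cite{EG95}, whereas the problem is $\NP$-complete without disjunction \cite{MT91}. It is therefore useful to know which uses of disjunction are harmless. The classical answer is head-cycle-freeness (HCF) \cite{BD94}. HCF programs are easily recognized, their stable models can be checked in polynomial time, and they can be rewritten without disjunction. Head-elementary-set-free (HEF) programs \cite{GLL07} form a larger class with the last two properties, but Fassetti and Palopoli \cite{FP10} proved that recognizing them is coNP-complete. They asked for a generalization of HCF programs having all three.

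Several sufficient conditions are now known. Ji, Wan and Xiao \cite{JWX15} found a recognizable class between HCF and HEF. Fichte and Szeider \cite{FS15} treated programs that become non-disjunctive when few atoms, a \emph{backdoor}, are deleted. Bounded treewidth also suffices \cite{GPW10}, and other graph parameters have been examined one at a time \cite{BOW16,HK24}. A complete classification is available for restrictions on the numbers of literals in rules \cite{T11}. To our knowledge, none has been given for restrictions on the dependency structure, which is what head-cycle-freeness is about.

This paper gives such a classification, in terms of a new parameter called \emph{head-cycle width}. The width is zero exactly for HCF programs. It is at most the backdoor size and at most the treewidth plus one, and it can be constant when both are large. There are three results.
\begin{itemize}
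\item For fixed $w$, programs of width at most $w$ are recognizable in polynomial time. Stable model checking for a program $P$ of width $w$ takes time $2^{O(w)}\|P\|^{O(1)}$, and so does translating $P$ into a non-disjunctive program (Theorems~\ref{th:rec} and~\ref{th:memb}).
\item Take any class of dependency structures, and allow atoms to be copied a bounded number of times and merged. The existence of a stable model is $\NP$-complete for the resulting programs if the class has bounded width, and $\SP$-complete otherwise (Theorem~\ref{th:dich}). Hence, unless $\NP=\SP$, head-cycle width is the most general parameter that is robust under these operations and lowers the complexity to $\NP$ (Corollary~\ref{cor:opt}).
\item Fix any one structure of width $w$, and allow $c$ copies of each atom with no merging. Under the Exponential Time Hypothesis, the exponent $O(cw)$ of our algorithm cannot be improved by more than a factor $O(\log 2w)$ (Theorem~\ref{th:tight}).
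\end{itemize}

These results are modelled on the theorems of Grohe \cite{G07} and Marx \cite{M10}, which single out treewidth for constraint satisfaction. Here treewidth is not the answer, because the direction of dependencies matters: an intricate part of a program costs little if few atoms shield it from the disjunctions. Decompositions whose bags are determined by few elements were used by Adler \cite{A08} for queries with functional dependencies. Our lower bounds adapt arguments of Reed and Wood \cite{RW12} and of Marx \cite{M10}, with connected sets replaced by sets through which a disjunctive choice can be propagated.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:width} introduces the width. Section~\ref{s:memb} contains the algorithms, Section~\ref{s:hard} the dichotomy, and Section~\ref{s:tight} the lower bounds without merging.

\section{Preliminaries}\label{s:prelim}

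A \emph{program} $P$ is a finite set of propositional rules $B,F\rightarrow H$. The positive body $B$ and the head $H$ are sets of atoms, and $F$ is a set of negated atoms $\nbd a$. The rule is \emph{disjunctive} if $|H|>1$, and \emph{definite} if $|H|=1$ and $F=\emptyset$. The size of $P$ is written $\|P\|$.

A set $M$ of atoms satisfies the rule if $M$ meets $H$, or $B\not\subseteq M$, or $M$ contains an atom negated in $F$. The \emph{reduct} $P^M$ contains $B\rightarrow H$ for each rule that negates no atom of $M$. The set $M$ is a \emph{stable model} if it is a minimal model of $P^M$. \emph{Consistency} is the problem of deciding whether $P$ has a stable model. An algorithm for a class of programs is only required to be correct on that class.

The \emph{positive dependency graph} has the atoms as nodes, and an arc $(u,v)$ whenever $u\in B$ and $v\in H$ for some rule. Its strongly connected components are the \emph{components} of $P$. A set of atoms is a \emph{disjunctive set} if it contains two atoms of one head. A program is HCF if no component is a disjunctive set. A nonempty set $E$ is \emph{elementary} if, for every nonempty $Z\subsetneq E$, some rule has $\emptyset\ne H\cap E\subseteq Z$ and $\emptyset\ne B\cap E\subseteq E\setminus Z$. A program is HEF if no elementary set is a disjunctive set.

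A \emph{tree decomposition} of a graph assigns a set $\chi_t$ of vertices, a \emph{bag}, to each node $t$ of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. It follows that every clique lies in a bag, and that the bags meeting a connected set form a subtree.

Besides Menger's theorem, the max-flow min-cut theorem and linear programming duality, we use the following two results. Logarithms are to base 2.

\begin{fact}[Kostochka \cite{K84}, Thomason \cite{T84}]\label{f:minor}
For $t\ge2$ there is a positive integer $\kappa(t)=O(t\sqrt{\log t})$ such that every graph with $n$ vertices and no $K_t$ minor has at most $\kappa(t)n$ edges.
\end{fact}

\begin{fact}[Bourgain \cite{B85}; see also \cite{LLR95,R08}]\label{f:line}
For every pseudometric $d$ on a set $X$ of $n\ge2$ points there is $f:X\to\mathbb{R}$ such that $|f(a)-f(b)|\le d(a,b)$ for all $a,b$, and
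$\sum_{a,b}d(a,b)\le O(\log n)\sum_{a,b}|f(a)-f(b)|$.
\end{fact}

The Exponential Time Hypothesis (ETH) states that, for some $\delta>0$, unsatisfiable 3-CNF formulas with $m$ clauses cannot be recognized in time $O(2^{\delta m})$ \cite{IPZ01}. NETH is the same statement for nondeterministic algorithms (cf.\ \cite{C16}). These hypotheses are needed only in Section~\ref{s:tight}.

\section{Head-cycle width}\label{s:width}

This section defines the width and proves three lemmas about it. We begin by isolating the parts of a program that violate head-cycle-freeness.

\begin{definition}[Shape]
A \emph{shape} is a program with no negation and no empty head that has a disjunctive rule and a strongly connected dependency graph. The \emph{shapes of} a program $P$ are the programs
\[
P_K=\{\,B\cap K\rightarrow H\cap K \mid (B,F\rightarrow H)\in P,\ H\cap K\neq\emptyset\,\},
\]
where $K$ ranges over the components that are disjunctive sets.
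\end{definition}

From now on $G$ denotes a shape and $V$ its set of atoms. Every atom of $V$ has an incoming and an outgoing arc. Two distinct atoms are \emph{adjacent} if they occur in one rule of $G$, and \emph{rivals} if they occur in one head. The word \emph{connected} refers to adjacency. Two sets \emph{touch} if they intersect or an atom of one is adjacent to an atom of the other.

\begin{definition}[Live Set]
A nonempty set $Z\subseteq V$ is \emph{live} if (i) it is connected, and (ii) every atom of $Z$ is reachable, by a possibly empty directed path inside $Z$, from an atom that has a rival in $Z$.
\end{definition}

Informally, one bit can be guessed inside a live set and made known to all its atoms. Disjunctions guess it, arcs copy it, and shared rules check that the copies agree.

The set $V$ is live, and so is the union of two live sets that touch. The maximal live sets disjoint from a set $S$ are the \emph{regions} of $S$. Distinct regions of $S$ do not touch. To compute them, delete $S$, collect the atoms reachable from a remaining pair of rivals, and take the connected components of this set. The \emph{closure} $\cl(S)$ consists of the atoms that lie in no region of $S$. It contains $S$ and grows with $S$.

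\begin{definition}[Head-Cycle Width]
A nonempty family $\R$ of live sets is \emph{$k$-resilient} if, for every $Z\in\R$ and every set $S$ of at most $k$ atoms, some member of $\R$ meets $Z$ and avoids $S$. The \emph{width} $\hcw(G)$ is the least $k$ for which there is no $k$-resilient family. The width of a program is the largest width of its shapes, or $0$ if it has none.
\end{definition}

This is a variant of the pursuit games that characterize treewidth \cite{ST93}. The family $\{V\}$ is $0$-resilient, so a program has width $0$ if and only if it is HCF.

\begin{example}\label{ex:hef}
The only live set of $\{\rightarrow a\vee b;\ a\rightarrow b;\ b\rightarrow a\}$ is $\{a,b\}$. This program has width $1$, and it is not HEF.

Now take the rules $u\rightarrow v_i$ and $\rightarrow v_i\vee v_j$, for distinct $i,j\le n$, together with $v_1,\dots,v_n\rightarrow u$. No set $E$ containing $v_i$ and $v_j$ is elementary, since no body meets $E$ in $v_i$ alone. So this program is HEF. Its width is at least $n/2$, because the sets consisting of more than half of the $v_i$ form a $k$-resilient family for $k<n/2$.
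\end{example}

Upper bounds on the width come from decompositions.

\begin{definition}[Guarded Decomposition]
A \emph{$k$-guarded decomposition} of $G$ is a tree decomposition of its adjacency graph, together with sets $S_t$ of at most $k$ atoms, the \emph{guards}, such that $\chi_t\subseteq\cl(S_t)$ for every node $t$.
\end{definition}

\begin{lemma}\label{l:guard}
If $G$ has a $k$-guarded decomposition, then $\hcw(G)\le k$.
\end{lemma}
\begin{proof}
Suppose that $\R$ is $k$-resilient, and root the tree. The bags meeting a live set form a subtree. Choose $Z\in\R$ so that the top node $t$ of its subtree is as deep as possible. Some $Z'\in\R$ meets $Z$ and avoids $S_t$, and hence avoids $\chi_t$. The subtree of $Z'$ meets that of $Z$ but does not contain $t$. So it lies strictly below $t$, a contradiction.
\end{proof}

Every bag can serve as its own guard, so the width is at most the treewidth of the adjacency graph plus one. If every head has at most one atom outside $S$, then $\cl(S)=V$, so the width is at most the backdoor size. In particular, the programs used in \cite{FP10} to prove that HEF recognition is hard have width at most $1$.

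\begin{example}
Let $D$ be any definite program with a strongly connected dependency graph. Let $z$ be one of its atoms and let $B_1,\dots,B_n$ be any sets of its atoms. Using new atoms $a_i,b_i,c_i$, add the rules
\[
z\rightarrow c_0;\qquad c_{i-1},B_i\rightarrow a_i\vee b_i;\qquad a_i\rightarrow c_i;\qquad b_i\rightarrow c_i;\qquad c_n\rightarrow z\qquad(1\le i\le n).
\]
The atoms of $D$ have no rivals, and arcs enter $D$ only at $z$, so all these atoms lie in $\cl(\{z\})$. Form a path whose $i$-th bag holds the atoms of $D$ and $c_{i-1},a_i,b_i,c_i$. This is a $5$-guarded decomposition. In contrast, every backdoor has at least $n$ atoms, and the treewidth can be arbitrarily large.
\end{example}

Next we make copying and merging precise.

\begin{definition}[Minor and Refinement]\label{d:minor}
A shape $G'$ is a \emph{$c$-minor} of $G$ if each atom $a$ of $G'$ can be assigned a set $\varphi(a)\subseteq V$, either a singleton or a live set, so that:
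\begin{enumerate}
\item[(i)] each $v\in V$ belongs to $\varphi(a)$ for at most $c$ atoms $a$;
\item[(ii)] for each rule $B'\rightarrow H'$ of $G'$ there is a rule $B\rightarrow H$ of $G$ such that $\varphi(a)$ meets $B$ for all $a\in B'$, and the sets $\varphi(a)\cap H$, for $a\in H'$, have distinct representatives.
\end{enumerate}
If all the sets $\varphi(a)$ are singletons, $G'$ is a \emph{$c$-refinement} of $G$. For a class $\C$ of shapes, $\Minors_c(\C)$ is the class of programs all of whose shapes are $c$-minors of members of $\C$. The class $\Refs_c(\C)$ is defined likewise from $c$-refinements.
\end{definition}

Thus a refinement splits each atom into at most $c$ copies, and uses only rules that fit inside rules of $G$. Distinct representatives ensure that non-disjunctive rules give rise to no disjunction. A minor may also merge a copy of a live set into one atom. As with head-cycle-freeness, negative bodies are unrestricted.

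\begin{lemma}\label{l:minor}
If $G'$ is a $c$-minor of $G$, then $\hcw(G')\le c\cdot\hcw(G)$.
\end{lemma}
\begin{proof}
Let $Z$ be live in $G'$. We first show that $\varphi(Z)=\bigcup_{a\in Z}\varphi(a)$ is live in $G$. It is connected, because each $\varphi(a)$ is connected and adjacent atoms have touching images. We verify the reachability condition for the atoms of $\varphi(a)$ by induction on the directed distance, inside $Z$, from the atoms with a rival in $Z$ to $a$. If $\varphi(a)$ is live there is nothing to prove, so let $\varphi(a)=\{v\}$. If $a$ has a rival $b\in Z$, then $v$ has a rival in $\varphi(b)$. Otherwise there is an arc $(b,a)$ with $b\in Z$ at smaller distance, and hence an arc from $\varphi(b)$ to $v$.

Now let $\R$ be $ck$-resilient in $G'$. A set of at most $k$ atoms of $G$ meets $\varphi(a)$ for at most $ck$ atoms $a$. Therefore $\{\varphi(Z)\mid Z\in\R\}$ is $k$-resilient in $G$.
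\end{proof}

The last lemma is a Menger theorem for live sets, used in both the algorithms and the lower bounds. Say that $S$ \emph{separates} $A_1$ from $A_2$ if every live set meeting both $A_1$ and $A_2$ meets $S$. Let $\Gamma$ be the directed graph with two nodes $v^-,v^+$ for each $v\in V$ and with the edges
\begin{itemize}
\item $(v^-,u^-)$ and $(u^+,v^+)$, for every arc $(u,v)$ of $G$;
\item $(u^-,v^+)$, whenever $u$ and $v$ are rivals;
\item $(u^+,v^-)$, whenever $u$ and $v$ are equal or adjacent.
\end{itemize}

\begin{lemma}\label{l:menger}
Let $A_1,A_2\subseteq V$.
\begin{enumerate}
\item[(i)] The atoms on any path of $\Gamma$ from a node $a^-$ to a node $b^+$ form a live set.
\item[(ii)] If a set of nodes meets all paths from $A_1^-$ to $A_2^+$, then its atoms separate $A_1$ from $A_2$.
\item[(iii)] Given $\ell$, one can find in polynomial time either fewer than $\ell$ atoms separating $A_1$ from $A_2$, or a list of $\ell$ live sets, each meeting $A_1$ and $A_2$, with every atom in at most two of them.
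\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cut the path at its edges of the third kind. Each piece follows arcs backwards to some atom, moves to a rival of that atom, and then follows arcs forwards. Its atoms therefore form a live set. Consecutive pieces touch, so the union is live.

(ii) Let $Z$ be live and $z\in Z$. Choose rivals $u,v\in Z$ such that $u$ reaches $z$ inside $Z$. Then $z^-,\dots,u^-,v^+,v^-,u^+,\dots,z^+$ is a walk in $\Gamma$ that uses only atoms of $Z$. Since $Z$ is connected, edges of the third kind join such walks into a walk from $a^-$ to $b^+$, for any $a,b\in Z$. So if $Z$ meets $A_1$ and $A_2$, it contains an atom of the given set of nodes.

(iii) By Menger's theorem we find either $\ell$ node-disjoint paths from $A_1^-$ to $A_2^+$, or fewer than $\ell$ nodes meeting all such paths. Apply (i) or (ii), respectively.
\end{proof}

\section{Complexity Analysis: Membership}\label{s:memb}

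We now show that programs of bounded width have the three properties of HCF programs listed in the Introduction.

\begin{theorem}[Recognition]\label{th:rec}
For each fixed $k$, whether a program has width at most $k$ can be decided in polynomial time.
\end{theorem}
\begin{proof}
Treat each shape separately. Let $\R_0$ consist of all regions of all sets of at most $k$ atoms; it has polynomial size. Repeatedly delete a member $Z$ if there is a set $S$ of at most $k$ atoms such that no remaining member meets $Z$ and avoids $S$. If anything is left at the end, it is a $k$-resilient family.

Conversely, let $\R$ be $k$-resilient. Every live set avoiding $S$ lies in a region of $S$. Hence the members of $\R_0$ that contain a member of $\R$ also form a $k$-resilient family, and none of them is ever deleted.
\end{proof}

Call $W\subseteq V$ \emph{$k$-linked} if, for every set $S$ of at most $k$ atoms, some live set avoiding $S$ contains more than half of $W$. The live sets containing more than half of $W$ intersect pairwise. So they form a $k$-resilient family when $W$ is $k$-linked, and then $\hcw(G)>k$. The next lemma adapts the treewidth approximation of Robertson and Seymour \cite{RS95}. The difference is that it balances the guard, since the boundary of a region may be large.

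\begin{lemma}\label{l:decomp}
Given $G$ and $k\ge1$, one can find in time $2^{O(k)}\|G\|^{O(1)}$ either an $(8k+4)$-guarded decomposition with at most $|V|$ nodes, or a $k$-linked set of at most $6k+3$ atoms.
\end{lemma}
\begin{proof}
We first show that, given $W$ with $|W|\le6k+3$, we can either conclude that $W$ is $k$-linked or find a set $S$ such that
\begin{equation}\label{e:bal}
|S|\le2k\quad\text{and every region of $S$ contains at most $4k+2$ atoms of $W$.}
\end{equation}
If $|W|\le1$, take $S=\emptyset$. Otherwise apply Lemma~\ref{l:menger}(iii), with $\ell=2k+1$, to every partition of $W$ into two parts of size at most $2|W|/3$. Any separator found satisfies \eqref{e:bal}.

Suppose that $W$ is not $k$-linked. Then there is a set $S_0$ of at most $k$ atoms whose regions each contain at most half of $W$. Divide $W$ into its intersections with these regions and singletons for the remaining atoms. These pieces can be grouped into two parts of size at most $2|W|/3$: for one part take a piece of size at least $|W|/3$ if there is one, and otherwise accumulate pieces until that size is reached. The set $S_0$ separates the two parts. The second outcome of Lemma~\ref{l:menger}(iii) is then impossible, because $S_0$ meets at most $2k$ of the listed sets. So a separator is found.

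Write $\partial C$ for the set of atoms outside $C$ that are adjacent to an atom of $C$. We describe a recursive procedure. It receives a set $W$ with $|W|\le6k+3$ and a region $C$ of $W$. It returns a tree decomposition of $C\cup\partial C$, with guards, whose root bag contains $\partial C$. The first call has $W=\emptyset$ and $C=V$.

The procedure finds $S$ as in \eqref{e:bal}, or stops and outputs the $k$-linked set $W$. It picks $v\in C$ and creates a root with guard $U$ and bag $\chi$, where
\[
U=W\cup S\cup\{v\},\qquad \chi=\partial C\cup(C\cap\cl(U)).
\]
Here $|U|\le8k+4$. Since regions of $W$ do not touch, $\partial C\subseteq\cl(W)$, and so $\chi\subseteq\cl(U)$.

Let $C_1,\dots,C_r$ be the regions of $U$ that meet $C$. They avoid $W$, so they lie in $C$. They partition $C\setminus\chi$ and do not touch, so $\partial C_i\subseteq\chi$. Let $D_i$ be the region of $S$ containing $C_i$, and put
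\[
W_i=(W\cap D_i)\cup S\cup\{v\}.
\]
Then $|W_i|\le6k+3$. A live set that contains $C_i$ and avoids $W_i$ lies in $D_i$, hence avoids $U$, and hence equals $C_i$. Thus $C_i$ is a region of $W_i$. The procedure recurses on each pair $(W_i,C_i)$ and attaches the results below the root. This yields the required tree decomposition.

Different calls pick different atoms $v$, so there are at most $|V|$ calls.
\end{proof}

\begin{theorem}[Membership]\label{th:memb}
Given a program $P$ of width $w$, each of the following can be done in time $2^{O(w)}\|P\|^{O(1)}$:
\begin{enumerate}
\item[(i)] deciding whether a given set $M$ is a stable model of $P$;
\item[(ii)] constructing a non-disjunctive program whose stable models correspond bijectively to those of $P$, by restriction to the atoms of $P$.
\end{enumerate}
In particular, consistency is in $\NP$ for programs of width $O(\log\|P\|)$.
\end{theorem}
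\begin{proof}
(i) We may assume that $M$ is a model of $P^M$. For each component $K$ let
\[
Q_K=\{\,B\cap K\rightarrow H\cap M \mid (B\rightarrow H)\in P^M,\ B\subseteq M,\ H\cap M\subseteq K\,\}.
\]
Its heads are nonempty and its atoms lie in $M\cap K$. The first claim is the usual componentwise test \cite{LRS97}.

\begin{claim}\label{c:local}
$M$ is not stable if and only if some $Q_K$ has a model $N\subsetneq M\cap K$.
\end{claim}
\begin{proofclaim}{\ref{c:local}}
Given such an $N$, the set $(M\setminus K)\cup N$ is a smaller model of $P^M$. Conversely, let $M'\subsetneq M$ be a model of $P^M$. Let $K$ be the first component, in a topological order, that meets $M\setminus M'$, and put $N=M'\cap K$. Consider a rule of $Q_K$ with $B\cap K\subseteq N$. The atoms of $B\setminus K$ lie in $M$ and in earlier components, so $B\subseteq M'$. Hence $M'$ meets $H$. As $H\cap M\subseteq K$, the set $N$ meets $H\cap M$.
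\end{proofclaim}

If $K$ is not a disjunctive set, then $Q_K$ is definite and we just compute its least model. Otherwise we work in the shape $P_K$.

\begin{claim}\label{c:det}
Let $S\subseteq K$. For every minimal model $N$ of $Q_K$, the set $N\cap\cl(S)$ can be computed from $N\cap S$ in polynomial time.
\end{claim}
\begin{proofclaim}{\ref{c:det}}
Put $D=\cl(S)\setminus S$, and consider a rule $B\rightarrow H$ of $Q_K$ with an atom $h\in H\cap D$. Any other head atom is in $S$, for otherwise it would form with $h$ a live set avoiding $S$. Also $B\subseteq\cl(S)$, for otherwise $h$ could be added to a region of $S$.

Among these rules, select those with $B\cap S\subseteq N$ and $H\cap S\cap N=\emptyset$. Let $L$ be the least model of the corresponding definite rules $B\cap D\rightarrow h$. It is computable from $N\cap S$. The set $N\cap D$ satisfies these definite rules, so $L\subseteq N\cap D$.

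The set $(N\setminus D)\cup L$ is a model of $Q_K$. Indeed, rules whose head meets $D$ hold by the choice of $L$. The other rules lose no true head atom and gain no true body atom. By minimality, $N\cap D=L$.
\end{proofclaim}

Apply Lemma~\ref{l:decomp} to $P_K$ with $k=1,2,\dots$ until it returns a decomposition. This happens for some $k\le w$. For each node $t$, run the computation of Claim~\ref{c:det} on every subset of $S_t\cap M$, and intersect the result with $\chi_t$. Keep in a list those results that satisfy all rules of $Q_K$ whose atoms lie in $\chi_t$. Each list has at most $2^{8w+4}$ entries, all of them subsets of $M$.

Call $N\subseteq K$ a \emph{solution} if $N\cap\chi_t$ is in the list of $t$ for every $t$. The atoms of each rule lie in some bag, so every solution is a model of $Q_K$ contained in $M\cap K$. By Claim~\ref{c:det}, every minimal model is a solution. It remains to test, for each $a\in M\cap K$, whether some solution omits $a$. Discard all entries containing $a$. Then, from the leaves upwards, discard an entry if some child has no remaining entry that agrees with it on their common atoms. Such a solution exists exactly when an entry survives at the root.

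(ii) For fixed $P$, the test in (i) is a deterministic computation on the characteristic vector of $M$. The standard simulation of machines by circuits gives, in time $2^{O(w)}\|P\|^{O(1)}$, a circuit of NOR gates that accepts exactly the stable models. For each atom $a$ of $P$, write $\nbd\bar a\rightarrow a$ and $\nbd a\rightarrow\bar a$, with $\bar a$ new. For each gate $g$ with inputs $g_1,g_2$, write $\nbd g_1,\nbd g_2\rightarrow g$. As the circuit is acyclic, these rules have exactly one stable model for each set $M$, and it records the gate values. The rule $\nbd o,\nbd f\rightarrow f$, with $o$ the output gate and $f$ new, removes the rejected sets.
\end{proof}

When $M$ is a model but is not stable, the algorithm finds a smaller model of $P^M$. Iterating it minimizes a model of a negation-free program within the same time bound. For HEF programs that task was treated in \cite{ABFP14}.

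\section{Complexity Analysis: Hardness}\label{s:hard}

This section shows that every shape of large width can host a hard program. The combinatorial step follows the plan used by Reed and Wood \cite{RW12} for undirected graphs.

\begin{lemma}\label{l:clique}
For each $t\ge2$ there is $w(t)=O(t^7)$ such that every shape of width at least $w(t)$ has pairwise intersecting live sets $T_1,\dots,T_t$, with every atom in at most four of them.
\end{lemma}
\begin{proof}
Put $\ell=\kappa(t)t^4$, $k=2\ell t$ and $w(t)=8k+5$. By Lemmas~\ref{l:guard} and~\ref{l:decomp}, there is a $k$-linked set $W$. Let $\B_1$ be the family of live sets containing more than half of $W$. For a family $\B$, let $\tau(\B)$ be the least size of a set of atoms meeting all its members. The members of $\B_1$ intersect pairwise, and $\tau(\B_1)>k$.

\begin{claim}\label{c:cut}
Let $\B\subseteq\B_1$ with $\tau(\B)\ge\ell$, and put $\mu(Y)=\tau(\{Z\in\B\mid Z\cap Y\ne\emptyset\})$. Some member of $\B$ has a live subset $Y$ with $\ell\le\mu(Y)\le2\ell$.
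\end{claim}
\begin{proofclaim}{\ref{c:cut}}
The function $\mu$ is subadditive and is at most $1$ on singletons. Any $Z\in\B$ has $\mu(Z)=\tau(\B)\ge\ell$. Let $Y$ be a minimal live subset of $Z$ with $\mu(Y)\ge\ell$. If $|Y|=2$ we are done. Otherwise $Y$ has a proper live subset, namely a pair of rivals. Let $Y'$ be a maximal proper live subset, and let $v\in Y\setminus Y'$ be adjacent to an atom of $Y'$.

Take a shortest directed path inside $Y$ to $v$ from an atom having a rival in $Y$. Let $Y''$ consist of this path and that rival. Then $Y''$ is live and touches $Y'$, so $Y=Y'\cup Y''$ by maximality. If the path has no arcs, then $Y''$ is a pair, and hence a proper live subset of $Y$. Otherwise $v$ has no rival in $Y$, and $Y''\setminus\{v\}$ is a proper live subset of $Y$. In both cases $\mu(Y'')\le\ell$. Since $\mu(Y')<\ell$, the claim follows.
\end{proofclaim}

For $i=1,\dots,t$, apply Claim~\ref{c:cut} to $\B_i$ to obtain $Y_i$, and let $\B_{i+1}$ consist of the members of $\B_i$ that avoid $Y_i$. Each step lowers $\tau$ by at most $2\ell$, so all $t$ steps are possible. The sets $Y_i$ are pairwise disjoint, because $Y_j$ lies in a member of $\B_j$.

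Let $i<j$, and let $S$ have fewer than $\ell$ atoms. Some member of $\B_1$ meets $Y_i$ and avoids $S$, and the same holds for $Y_j$. The union of these two members is live, so $S$ does not separate $Y_i$ from $Y_j$. Lemma~\ref{l:menger}(iii) thus gives a list $\mathcal L_{ij}$ of $\ell$ live sets meeting $Y_i$ and $Y_j$, with every atom in at most two of them.

For two different lists, consider the graph on their $2\ell$ entries in which intersecting entries are joined. There are two cases.
\begin{description}
\item[(i)] One of these graphs has a $K_t$ minor. Let $T_i$ be the union of the entries in its $i$-th branch set. These sets are live and intersect pairwise. Every atom lies in at most four entries, and hence in at most four of the $T_i$.
\item[(ii)] None has a $K_t$ minor. By Fact~\ref{f:minor}, each has at most $2\kappa(t)\ell$ edges. Choose entries $L_{ij}\in\mathcal L_{ij}$ uniformly and independently. Two given choices intersect with probability at most $2\kappa(t)/\ell=2/t^4$, and there are fewer than $t^4/8$ pairs of lists. So the $L_{ij}$ can be chosen pairwise disjoint. The sets $T_i=Y_i\cup\bigcup_{j>i}L_{ij}$ are then live and intersect pairwise, and every atom lies in at most two of them.\qedhere
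\end{description}
\end{proof}

Let $\Phi=\exists\vec x\,\forall\vec y\,\neg\psi$, where $\psi$ is a 3-CNF formula with $m\ge2$ clauses. We assume that $\vec y$ is nonempty and that every variable occurs in $\psi$. Deciding whether $\Phi$ is true is $\SP$-complete. The following program $P^\Phi$ is a variant of the one of Eiter and Gottlob \cite{EG95}. It has an atom $s$, atoms $z^0,z^1$ for each variable $z$, and the rules:
\begin{enumerate}
\item $\nbd x^0\rightarrow x^1$ and $\nbd x^1\rightarrow x^0$, for each $x$ in $\vec x$;
\item $\rightarrow y^0\vee y^1$, for each $y$ in $\vec y$;
\item $s\rightarrow y^0$, \ $s\rightarrow y^1$ \ and \ $y^0,y^1\rightarrow s$, for each $y$ in $\vec y$;
\item $\{z^b\mid z=b\text{ falsifies a literal of }C\}\rightarrow s$, for each clause $C$;
\item $\nbd s\rightarrow s$.
\end{enumerate}

\begin{lemma}\label{l:eg}
$P^\Phi$ has a stable model if and only if $\Phi$ is true.
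\end{lemma}
\begin{proof}
Let $K$ consist of $s$ and all atoms $y^b$ with $y$ in $\vec y$. For an assignment $\alpha$, let $[\alpha]$ be the set of atoms $z^{\alpha(z)}$. A stable model contains $s$ by rule 5, and hence contains $K$. It contains at least one of $x^0,x^1$. It cannot contain both, for then neither would occur in a head of the reduct. So the candidates are the models $M=K\cup[\alpha]$, where $\alpha$ is an assignment to $\vec x$.

The reduct for $M$ consists of the facts $[\alpha]$ and rules 2--4. A model of it properly contained in $M$ omits $s$, and so has the form $[\alpha]\cup[\beta]$ for an assignment $\beta$ to $\vec y$. Such a set is a model exactly when $(\alpha,\beta)$ satisfies $\psi$. Thus $M$ is stable exactly when there is no such $\beta$.
\end{proof}

\begin{definition}[Layout]
A \emph{layout} of $\Phi$ in $G$ assigns a live set $Z_y$ to each universal variable $y$ so that, for each clause, the sets of its universal variables have a common atom. Its \emph{load} is the largest number of variables whose sets contain one atom.
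\end{definition}

If $\hcw(G)\ge w(m)$, then $\Phi$ has a layout of load at most $12$. Indeed, take $T_1,\dots,T_m$ from Lemma~\ref{l:clique}, and let $Z_y$ be the union of those $T_i$ for which $y$ occurs in the $i$-th clause.

\begin{theorem}[Dichotomy]\label{th:dich}
Let $\C$ be any class of shapes, and fix $c\ge25$. Consistency for $\Minors_c(\C)$ is $\NP$-complete if $\C$ has bounded width, and $\SP$-complete otherwise.
\end{theorem}
\begin{proof}
Suppose that $\C$ has bounded width. Membership in $\NP$ follows from Lemma~\ref{l:minor} and Theorem~\ref{th:memb}. Hardness holds because $\Minors_c(\C)$ contains all non-disjunctive programs \cite{MT91}.

Suppose that $\C$ has unbounded width. Consistency is always in $\SP$, so by Lemma~\ref{l:eg} it suffices to show that every $P^\Phi$ belongs to $\Minors_{25}(\C)$. The only shape of $P^\Phi$ is the one on $s$ and the atoms $y^b$. Choose $G\in\C$ of width at least $w(m)$ and a layout of load at most $12$. Put
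\[
\varphi(s)=V,\qquad\varphi(y^0)=\varphi(y^1)=Z_y .
\]
These sets are live, and every atom lies in at most $25$ of them. It remains to match the rules as in Definition~\ref{d:minor}(ii).

For $\rightarrow y^0\vee y^1$, use a rule of $G$ with two head atoms in $Z_y$. For $s\rightarrow y^b$, use a rule with nonempty body whose head meets $Z_y$. Every other rule of the shape has head $s$, and some atom $v$ lies in the images of all its body atoms. For such a rule, use any rule of $G$ with $v$ in its body.
\end{proof}

Note that the reduction is just $\Phi\mapsto P^\Phi$. It never constructs $G$, so $\C$ need not even be decidable.

Call a function $p$ from shapes to natural numbers \emph{structural} if there is a function $g$ such that $p(G')\le g(p(G),c)$ whenever $G'$ is a $c$-minor of $G$. Extend $p$ to programs by taking the maximum over their shapes. Treewidth and backdoor size are structural: in a bag or a backdoor, replace each $v$ by the atoms $a$ with $v\in\varphi(a)$. Head-cycle width is structural by Lemma~\ref{l:minor}.

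\begin{corollary}[Optimality]\label{cor:opt}
Let $p$ be structural. Either there is a function $f$ with $\hcw(G)\le f(p(G))$ for all shapes $G$, or there is a constant $k$ such that consistency is $\SP$-complete for programs with $p\le k$.
\end{corollary}
\begin{proof}
If there is no such $f$, then for some $j$ the class $\C=\{G\mid p(G)=j\}$ has unbounded width. All programs in $\Minors_{25}(\C)$ have $p\le g(j,25)$, and Theorem~\ref{th:dich} applies.
\end{proof}

\begin{example}
Some copying is needed in Theorem~\ref{th:dich}. Take the shape with rules $v_i\rightarrow v_{i+1}$, indices modulo $n$, and $\rightarrow v_i\vee v_j$ for $i\ne j$. Its width is at least $n/2$, as in Example~\ref{ex:hef}. In its $1$-minors every body has at most one atom. The programs $Q_K$ of Claim~\ref{c:local} are then dual Horn formulas, so stability can be checked in polynomial time.
\end{example}

\section{Complexity Analysis: Tightness}\label{s:tight}

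We finally prove lower bounds for refinements, where no merging is allowed. A layout can be implemented directly by rules that fit inside $G$.

\begin{lemma}\label{l:ref}
Given a layout of $\Phi$ in $G$ of load at most $\rho$, one can construct in polynomial time a program in $\Refs_{2\rho+1}(\{G\})$ that has a stable model if and only if $\Phi$ is true. If $\vec x$ is empty, its only possible stable model is the set of all its atoms.
\end{lemma}
\begin{proof}
The atoms are $x^0,x^1$ for $x$ in $\vec x$, an atom $s_v$ for each $v\in V$, and $y_v^0,y_v^1$ for $y$ in $\vec y$ and $v\in Z_y$. With $b\in\{0,1\}$, the rules are:
\begin{enumerate}
\item $\nbd x^0\rightarrow x^1$ and $\nbd x^1\rightarrow x^0$;
\item $s_u\rightarrow s_v$ for each arc $(u,v)$, and also $s_u\rightarrow y_v^b$ if $v\in Z_y$;
\item $\rightarrow y_u^0\vee y_v^1$, for each ordered pair of rivals $u,v\in Z_y$;
\item $y_u^b\rightarrow y_v^b$, for each arc $(u,v)$ inside $Z_y$;
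\item $y_u^0,y_v^1\rightarrow s_h$, whenever a rule of $G$ has $u,v\in Z_y$ (possibly equal) in its body and $h$ in its head;
\item for each clause, its rule in $P^\Phi$ with $y^b$ replaced by $y_v^b$ and $s$ by $s_h$, where $v$ is a chosen atom common to the sets of its universal variables and $(v,h)$ is an arc;
\item $\nbd s_r\rightarrow s_r$, for one fixed $r\in V$.
\end{enumerate}
The atoms $s_v$ and $y_v^b$ form a component $K$, by rules 2 and by rules 5 with $u=v$. The other components are singletons. Sending $s_v$ and $y_v^b$ to $\{v\}$ shows that the shape on $K$ is a $(2\rho+1)$-refinement of $G$.

By rules 2, a model containing one $s_v$ contains all of $K$. As in Lemma~\ref{l:eg}, the candidate stable models are therefore the sets $M=K\cup[\alpha]$. Let $N\subsetneq M$ be a model of the reduct. It contains $[\alpha]$ and no $s_v$. Fix $y$, and say that $v\in Z_y$ has value $b$ if $y_v^b\in N$.

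By rules 5 with $u=v$, no atom has both values. An atom with a rival in $Z_y$ has a value, for otherwise rules 3 would give that rival both values. By rules 4 and liveness, every atom of $Z_y$ has a value. Adjacent atoms of $Z_y$ have the same value: this follows from rules 3 if they share a head, from rules 4 if an arc joins them, and from rules 5 if they share a body. Since $Z_y$ is connected, all its atoms have one value $\beta(y)$.

Hence $N=[\alpha]\cup\{y_v^{\beta(y)}\mid y\text{ in }\vec y,\ v\in Z_y\}$. Conversely, for every $\beta$ this set satisfies rules 2--5, and it satisfies rules 6 exactly when $(\alpha,\beta)$ satisfies $\psi$. So $M$ is stable exactly when there is no such $\beta$.
\end{proof}

\begin{corollary}
Suppose that, for each $k$, the class $\C$ contains a shape of width at least $k$ and size polynomial in $k$. Then consistency for $\Refs_{25}(\C)$ is $\SP$-complete under polynomial-time reductions with polynomial advice.
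\end{corollary}
\begin{proof}
The advice lists, for each $m$ up to the input length, a shape of width at least $w(m)$ and the sets of Lemma~\ref{l:clique}. Apply Lemma~\ref{l:ref} to the resulting layout of load at most $12$.
\end{proof}

For a nearly tight exponent we need layouts whose load is almost inversely proportional to the width. As in \cite{M10}, they come from multicommodity flows. The use of line embeddings for vertex capacities is due to Feige, Hajiaghayi and Lee \cite{FHL08}.

\begin{lemma}\label{l:route}
There is an absolute constant $\gamma$ with the following property. For every fixed shape $G$ of width $w$, a formula $\Phi$ with $m$ clauses can be laid out in $G$, in polynomial time, with load at most $\gamma m\log(2w)/w+O_G(1)$.
\end{lemma}
\begin{proof}
If $w\le12$, take $Z_y=V$ for all $y$; the load is at most $3m$. Otherwise put $k=\lfloor(w-5)/8\rfloor\ge w/20$. By Lemmas~\ref{l:guard} and~\ref{l:decomp}, there is a $k$-linked set $W$ with $|W|\le9k$. Taking $S\subseteq W$ in the definition of a $k$-linked set shows that $|W|>2k$.

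\begin{claim}\label{c:core}
There is $X\subseteq W$ with $|X|>|W|/2$ such that, for every partition $X=A_1\cup A_2$, separating $A_1$ from $A_2$ requires at least $\min(|A_1|,|A_2|)/9$ atoms.
\end{claim}
\begin{proofclaim}{\ref{c:core}}
Start with $X=W$. As long as $|X|>|W|/2$ and some partition violates the condition, record its separator and discard its smaller part. Suppose that this ends with $|X|\le|W|/2$. The union $S$ of the recorded separators has fewer than $|W|/9\le k$ atoms. The discarded parts and the final $X$ partition $W$ into sets of size at most $|W|/2$. A live set avoiding $S$ meets at most one of them. This is impossible, since $W$ is $k$-linked.
\end{proofclaim}

Put $n=|X|$. Then $n\ge2$ and $w/20\le n\le2w$.

\begin{claim}\label{c:match}
Any two disjoint sets $A_1,A_2\subseteq X$ of equal size can be matched so that each matched pair is assigned a live set containing it, with every atom in at most $18$ of these sets.
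\end{claim}
\begin{proofclaim}{\ref{c:match}}
Give each node of $\Gamma$ capacity $9$. Join a source to $A_1^-$, and $A_2^+$ to a sink, by edges of capacity $1$. Consider a cut made of $q$ such edges and a set of nodes, whose atoms form a set $S$. Let $A_i'\subseteq A_i$ consist of the atoms whose edges are not cut. By Lemma~\ref{l:menger}(ii), $S$ separates $A_1'$ from $A_2'$.

Let $A$ consist of $A_1'$ and all atoms of $X$ in regions of $S$ that meet $A_1'$. Then $A$ avoids $A_2'$, and $S$ separates $A$ from $X\setminus A$. Claim~\ref{c:core} gives $9|S|\ge|A_1|-q$. So every cut has capacity at least $|A_1|$, and there is an integral flow of that value. Decompose it into paths and apply Lemma~\ref{l:menger}(i).
\end{proofclaim}

\begin{claim}\label{c:hub}
Give the atoms nonnegative weights of total $1$. Let $d(a,b)$ be the least weight of a live set containing $a$ and $b$. Some $z\in X$ has $\sum_{a\in X}d(a,z)=O(\log n)$.
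\end{claim}
\begin{proofclaim}{\ref{c:hub}}
The function $d$ is symmetric. It satisfies the triangle inequality, because intersecting live sets have a live union. Setting its diagonal to zero gives a pseudometric on $X$; take $f$ from Fact~\ref{f:line}. Let $\theta$ be a median of $f$. Let $A_1$ and $A_2$ be the first and the last $\lfloor n/2\rfloor$ atoms in order of increasing $f$. The sets of Claim~\ref{c:match} have total weight at most $18$, so
\[
\sum_{a\in X}|f(a)-\theta|=\sum_{a\in A_2}f(a)-\sum_{a\in A_1}f(a)\le18 .
\]
Hence $\sum_{a,b}|f(a)-f(b)|\le36n$, and $\sum_{a\ne b}d(a,b)=O(n\log n)$. The claim follows by averaging, since $d(z,z)\le1$.
\end{proofclaim}

Distribute the clauses among the atoms of $X$, with at most $\lceil m/n\rceil$ at each atom. For each universal variable, order its clauses cyclically. For each of these clauses create a \emph{demand} $(a,b)$, where $a$ holds that clause and $b$ holds the next one. Every atom of $X$ occurs at most $\Delta=6\lceil m/n\rceil$ times as an end of a demand. A demand is to be served by a live set containing its ends.

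For every weighting as in Claim~\ref{c:hub}, the sum of $d(a,b)$ over the demands is at most $\Delta\sum_{a\in X}d(a,z)=O(\Delta\log n)$. By linear programming duality, the demands can therefore be served fractionally so that every atom is used to extent $O(\Delta\log n)$. This linear program has one variable for each pair $(a,b)\in X^2$ and each live set containing $a$ and $b$. So it has $O_G(1)$ variables, and it can be solved in polynomial time. Rounding all variables up serves every demand by a single live set, and adds $O_G(1)$ to the use of each atom.

Let $Z_y$ be the union of the sets serving the demands of $y$. Consecutive sets intersect, so $Z_y$ is live. It contains the atom holding each clause of $y$. This is a layout of load $O(\Delta\log n)+O_G(1)$, as required.
\end{proof}

By Lemma~\ref{l:minor} and Theorem~\ref{th:memb}, stable model checking for $\Refs_c(\{G\})$ takes time $2^{O(cw)}\|P\|^{O(1)}$, where $w=\hcw(G)$. This is nearly optimal for every $G$.

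\begin{theorem}[Tightness]\label{th:tight}
Assume ETH. There is $\varepsilon>0$ such that the following holds for every shape $G$, with $w=\hcw(G)$. No algorithm, given $c$, a program $P\in\Refs_c(\{G\})$ and a set $M$, decides whether $M$ is stable in time
\[
2^{\varepsilon cw/\log(2w)}\,\|P\|^{O(1)}.
\]
Under NETH, the same lower bound holds for nondeterministic algorithms for consistency.
\end{theorem}
\begin{proof}
Given a 3-CNF formula $\psi$ with $m$ clauses, apply Lemmas~\ref{l:route} and~\ref{l:ref} to $\forall\vec y\,\neg\psi$. In polynomial time we obtain $P\in\Refs_c(\{G\})$ with $c\le2\gamma m\log(2w)/w+O_G(1)$. The formula $\psi$ is unsatisfiable if and only if $P$ is consistent, and if and only if the set of all atoms of $P$ is stable. Either algorithm would thus recognize unsatisfiable formulas in time $2^{2\varepsilon\gamma m}m^{O(1)}$. For $\varepsilon<\delta/(2\gamma)$, this contradicts the respective hypothesis.
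\end{proof}

\begin{corollary}
Assume NETH, and let $\C$ be any class of shapes. For the programs $P$ that belong to $\Refs_c(\C)$ with $c=\lceil\log\|P\|\rceil$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\C$ has bounded width;
\item[(ii)] stable models can be checked in polynomial time;
\item[(iii)] there is a polynomial-time translation into non-disjunctive programs that preserves consistency;
\item[(iv)] consistency is in $\NP$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{l:minor} and Theorem~\ref{th:memb}, (i) implies (ii) and (iii). Each of these implies (iv). Assume (iv), and let $G\in\C$. Adding $2^c$ facts on new atoms to a program $P\in\Refs_c(\{G\})$ preserves consistency and puts it in the class considered. So its consistency can be decided nondeterministically in time $2^{ec}\|P\|^{O(1)}$, with $e$ independent of $G$. By Theorem~\ref{th:tight}, $w=\hcw(G)$ satisfies $\varepsilon w/\log(2w)<e$. This bounds $w$.
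\end{proof}

\section{Conclusions}

Programs of bounded head-cycle width extend HCF programs, are recognizable in polynomial time, and admit polynomial-time model checking and elimination of disjunction. Unless $\NP=\SP$, every structural parameter whose bounded classes have consistency in $\NP$ also bounds this width. The translation uses auxiliary atoms; plain shifting already fails for the program of width $1$ in Example~\ref{ex:hef}.

The optimality statement concerns restrictions that are robust under Definition~\ref{d:minor}. Conditions that depend on exactly which rules are present, such as HEF or bounded incidence treewidth with long rules, are not of this kind. Two questions remain open. One is whether $c=2$ suffices in Theorem~\ref{th:dich}. The other is whether the logarithmic factor in Theorem~\ref{th:tight}, which also appears in \cite{M10}, can be removed.

\end{document}
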